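# Chowla's conjecture for products of Hermitian forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K/F$ be a quadratic extension of number fields, let $\ell$ be a linear form on $K^m$, and let $H_1,\dots,H_r$ be Hermitian forms, none of them a multiple of $\ell\bar\ell$. We prove that the average of $f(\ell(v))$ against a product of *arbitrary* bounded functions of $H_1(v),\dots,H_r(v)$ is controlled by the Gowers norms of $f$. This holds for every $m\ge2$ and every $r$. We deduce Chowla's conjecture for the product of the norm (or trace) of $\ell$ with any number of such Hermitian forms. Already in four variables, this allows arbitrarily many nonsingular quadratic factors in general position in the space of Hermitian forms. The proof tiles $\mathcal O_K^m$ by sublattices on which $\ell$ takes many different shapes, while Kneser neighbors at inert primes force each $H_i$ to take few.

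## 1. Introduction

### 1.1. Chowla's conjecture in several variables

Let $\lambda(n)=(-1)^{\Omega(|n|)}$ be the Liouville function, with $\lambda(0)=0$.

**Conjecture 1.1** (Chowla's conjecture for polynomials). If $P\in\mathbb Z[x_1,\dots,x_n]$ is not a constant multiple of a square, then
$$\sum_{\mathbf x\in\mathbb Z^n\cap[-N,N]^n}\lambda(P(\mathbf x))=o(N^n).$$

The conjecture is known for products of pairwise non-proportional linear forms by Green, Tao and Ziegler [GT1, GT2, GTZ], and for binary cubic forms by Helfgott [He]. For two linear factors in one variable it was proved with logarithmic averages by Tao [T], and recently with ordinary averages in [O]. Frantzikinakis and Host [FH] allow, alongside linear forms, *one* binary quadratic factor such as $x^2+y^2$. For prime values with one quadratic factor, see Green and Sawhney [GS] and Achenjang and Woo [AW]. Sun's theorem [Su] on multiplicative functions in number fields handles products of norms of pairwise non-proportional linear forms. The circle method applies when the number of variables is large in terms of the degree [DS]; see also [WY].

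None of these results treats a growing number of nonsingular quadratic factors in a fixed number of variables, unless a change of variables makes the problem linear. We do so for Hermitian forms.

Throughout, $K/F$ is a quadratic extension of number fields with conjugation $x\mapsto\bar x$. We put $D=[K:\mathbb Q]$ and $\mathcal O=\mathcal O_K$, and we fix $m\ge2$. An integral basis identifies $\mathcal O$ with $\mathbb Z^D$, and $|\cdot|$ denotes the resulting maximum norm on $K$ and $K^m$. A *Hermitian form* on $K^m$ is a function
$$H(v)=h(v,v)\in F,\qquad h(x,y)=\sum_{i,j}a_{ij}x_i\bar y_j,\qquad a_{ji}=\bar a_{ij}\in K.$$
Its *rank* is the rank of $(a_{ij})$. A *linear form* is always a nonzero $K$-linear form with coefficients in $\mathcal O$.

Following [Su], we call $\chi\colon\mathcal O\to\mathbb C$ *multiplicative* if $\chi(xy)=\chi(x)\chi(y)$ whenever $x$ and $y$ have coprime norms. We call it *aperiodic* if its sum over any product of $D$ arithmetic progressions in $[-N,N]^D$ is $o(N^D)$, uniformly in the progressions.

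**Theorem 1.2** (Correlations along Hermitian forms). Let $\ell$ be a linear form and let $H_1,\dots,H_r$ be Hermitian forms on $K^m$, none of which is an $F$-multiple of $\ell\bar\ell$. Let $\chi\colon\mathcal O\to\mathbb C$ be $1$-bounded, multiplicative and aperiodic. Then
$$\sum_{v\in\mathcal O^m\cap\mathcal C}\chi(\ell(v))\prod_{i=1}^r\phi_i(H_i(v))=o(N^{Dm}),$$
uniformly over convex sets $\mathcal C\subseteq[-N,N]^{Dm}$ and $1$-bounded functions $\phi_i\colon F\to\mathbb C$.

No structure is required of the $\phi_i$. Multiplicativity of $\chi$ enters only through its Gowers norms. For $f\colon\mathcal O\to\mathbb C$, let $f_N=f\cdot\mathbf 1_{|x|\le N}$ and put
$$\|f\|_{U^s(N)}^{2^s}:=N^{-D(s+1)}\sum_{x\in\mathcal O,\ \mathbf y\in\mathcal O^s}\ \prod_{\omega\in\{0,1\}^s}\mathrm c^{|\omega|}f_N(x+\omega\cdot\mathbf y),$$
where $\mathrm c$ is complex conjugation. The following is the central result of the paper.

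**Theorem 1.3** (Generalized von Neumann theorem for Hermitian forms). Let $\ell_0,\dots,\ell_n$ be linear forms on $K^m$ such that no $\ell_j$ with $j\ge1$ is proportional to $\ell_0$. Let $A\in\mathbb N$ satisfy $|\ell_0(v)|\le A|v|$ for all $v$. Let $H_1,\dots,H_r$ be Hermitian forms of rank at least $2$.

For every $\epsilon>0$ there exist $s,N_0\in\mathbb N$ and $\delta>0$ with the following property. Let $N\ge N_0$, let $\mathcal C\subseteq[-N,N]^{Dm}$ be convex, and let $f_j\colon\mathcal O\to\mathbb C$ and $\phi_i\colon F\to\mathbb C$ be $1$-bounded. If $\|f_0\|_{U^s(AN)}\le\delta$, then
$$\Bigl|\sum_{v\in\mathcal O^m\cap\mathcal C}\ \prod_{j=0}^nf_j(\ell_j(v))\prod_{i=1}^r\phi_i(H_i(v))\Bigr|\le\epsilon N^{Dm}.$$

**Remark 1.4** (Norms of high order are needed). Let $F=\mathbb Q$ and let $H$ be a generic Hermitian form. The identity
$$\sum_{j=0}^k(-1)^{k-j}\binom kj(H+j\ell\bar\ell)^k=k!\,(\ell\bar\ell)^k$$
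shows that $f_0(x)=e^{2\pi i\alpha(x\bar x)^k}$ can be cancelled exactly by functions of $k+1$ Hermitian forms. For irrational $\alpha$ we have $\|f_0\|_{U^{2k}(N)}\to0$. So $s$ must grow with $r$.

### 1.2. Applications

#### 1.2.1. New cases of Chowla's conjecture

**Theorem 1.5** (Chowla's conjecture for products of Hermitian forms). Let $\ell,H_1,\dots,H_r$ be as in Theorem 1.2. Let $P_0$ be either $N_{K/\mathbb Q}\circ\ell$ or $\operatorname{Tr}_{K/\mathbb Q}\circ\,\ell$. For $1\le i\le r$, let $P_i$ be an integer polynomial in the $Dm$ coordinates of $v$ whose value depends only on $H_i(v)$. Then Conjecture 1.1 holds for $P_0P_1\cdots P_r$.

For example, take $K=\mathbb Q(i)$ and $v=(a+bi,c+di)$. The Hermitian forms are the rational combinations of $a^2+b^2$, $c^2+d^2$, $ac+bd$ and $ad-bc$. So for every $r$, the Liouville function has mean zero along
$$(a^2+b^2)(ac+bd)(ad-bc)\prod_{j=1}^r\bigl(a^2+b^2+j(ac+bd)+j^2(ad-bc)+j^3(c^2+d^2)\bigr).$$
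Factors of higher degree such as $(ad-bc)^5+2$ may also be inserted. For general $F$ one may take $P_i=N_{F/\mathbb Q}\circ H_i$ when $H_i$ has coefficients in $\mathcal O$.

#### 1.2.2. Independence of signs

**Corollary 1.6** (Sign patterns under Hermitian constraints). Let $\ell_1,\dots,\ell_n$ be pairwise non-proportional linear forms and let $H_1,\dots,H_r$ be Hermitian forms of rank at least $2$. For sets $B_i\subseteq F$, let $E$ be the set of $v\in\mathcal O^m$ with $|v|\le N$ and $H_i(v)\in B_i$ for all $i$. Then each element of $\{\pm1\}^n$ occurs as $\bigl(\lambda(N_{K/\mathbb Q}\ell_j(v))\bigr)_{j\le n}$ for
$$2^{-n}|E|+o(N^{Dm})$$
points $v\in E$, uniformly in the $B_i$.

### 1.3. Methods and organization

We almost tile $\mathcal O^m$ by sublattices $g\mathcal O^m$, with $g$ in a finite set $S$ of matrices, and write $v=gw$. For fixed $w$ we then sum over $g\in S$.

The linear forms $\ell\circ g$ are essentially all different. By Gowers uniformity, the values $f(\ell(gw))$ therefore behave like $|S|$ independent random variables. In contrast, there are only $o(|S|)$ different Hermitian forms $H_i\circ g$. The factors $\phi_i(H_i(gw))$ thus have too few degrees of freedom to match these variables.

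Both properties come from using primes $\mathfrak p$ of $F$ that are inert in $K$. If $\mathfrak p$ has norm $q$, a linear form vanishes modulo $\mathfrak p$ with probability $q^{-2}$, which is summable over $\mathfrak p$. A Hermitian form of rank at least $2$ vanishes with probability about $q^{-1}$, which is not. Each such vanishing supplies about $q$ neighboring lattices on which the form is integral, and double counting then bounds the number of forms $H_i\circ g$.

Sections 2 and 3 collect background. Section 4 constructs the neighbors and Section 5 constructs $S$. We prove Theorem 1.3 in Section 6 and deduce the other results in Section 7.

**Remark 1.7** (Overlap with the literature). Sections 2 and 3 contain known material. The neighbor construction is Kneser's [K]; for Hermitian lattices see [Sc]. The union bound in Section 6 is the usual argument that a random, heavily overdetermined system of parity constraints has no approximate solution. A comparison between randomness and degrees of freedom also underlies Tao's entropy decrement argument [T].

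### 1.4. Open questions

We do not settle Conjecture 1.1 for all products of Hermitian forms. Our method needs the factor $P_0$, which is its only source of randomness.

**Question 1.8.** Does Conjecture 1.1 hold for every non-square product of nonsingular Hermitian forms on $\mathbb Q(i)^2$?

**Question 1.9.** Can $s$ in Theorem 1.3 be chosen independently of $\epsilon$?

### 1.5. Notation

- Implied constants may depend on $K/F$, the integral basis, $m$, and the forms $\ell_j$ and $H_i$. Further dependence is shown by subscripts.
- $\|g\|$ is the operator norm of a matrix $g$ with respect to $|\cdot|$.
- $N(\mathfrak a)$ is the absolute norm of a fractional ideal of $K$.
- For a prime $\mathfrak p$ of $F$ that is inert in $K$, we write $q=q_{\mathfrak p}=|\mathcal O_F/\mathfrak p|$ and $\mathfrak P=\mathfrak p\mathcal O$. Thus $\mathcal O/\mathfrak P$ is a field with $q^2$ elements.

## 2. Ingredients from algebraic number theory

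**Lemma 2.1** (Counting in ideals). Let $\mathfrak a$ be a nonzero fractional ideal of $K$.

(i) For $1\le k\le m$ and $X>0$, there are $O(X^{Dk}N(\mathfrak a)^{-k})$ nonzero $x\in\mathfrak a\mathcal O^k$ with $|x|\le X$.

(ii) For $X\ge2$ and $\epsilon>0$, there are $O_\epsilon(X^\epsilon)$ elements $x\in\mathfrak a$ with $|x|\le XN(\mathfrak a)^{1/D}$ and with a prescribed value of $|N_{K/\mathbb Q}(x)|$.

*Proof.* A nonzero $x\in\mathfrak a$ satisfies $|x|^D\gg|N_{K/\mathbb Q}(x)|\ge N(\mathfrak a)$. Part (i) follows by packing.

For (ii), assume $x\ne0$. The integral ideal $x\mathfrak a^{-1}$ has a prescribed norm of size $O(X^D)$, so the divisor bound leaves $O_\epsilon(X^{\epsilon/2})$ possibilities for it. Two such $x$ generating the same ideal differ by a unit whose conjugates are all $\ll X^{O(1)}$. By Dirichlet's unit theorem there are $O((\log X)^D)$ such units. ∎

**Lemma 2.2** (Short bases). For every $\epsilon>0$ there is $C>0$ with the following property. Let $\Lambda\subseteq\mathcal O^m$ be a free $\mathcal O$-submodule of index $R^{Dm}$, with no nonzero vector of length less than $\epsilon R$. Then $\Lambda=g\mathcal O^m$ for a matrix $g$ with $\|g\|\le CR$ and $\|g^{-1}\|\le C/R$.

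*Proof.* By Minkowski's second theorem, $\Lambda$ contains a $K$-basis of $K^m$ whose vectors have length $O_\epsilon(R)$. Let $E$ be the matrix with these columns. Then $E^{-1}\Lambda$ contains $\mathcal O^m$ with index $O_\epsilon(1)$, so it belongs to a finite list of free modules.

Fix a basis matrix $\gamma$ for each module on the list and take $g=E\gamma$. Then $\|g\|\ll_\epsilon R$. As a $\mathbb Q$-linear map, $g$ has determinant $\pm R^{Dm}$, so Cramer's rule gives $\|g^{-1}\|\ll_\epsilon1/R$. ∎

**Lemma 2.3** (Choice of inert primes). For all $Q,L\ge1$ there is a finite set $\mathcal P$ of primes of $F$, all inert in $K$ and of norm at least $Q$, such that $\sum_{\mathfrak p\in\mathcal P}1/q_{\mathfrak p}\ge L$ and $\prod_{\mathfrak p\in\mathcal P}\mathfrak p$ is principal.

*Proof.* By Chebotarev's theorem, $\sum1/q_{\mathfrak p}$ diverges over the inert primes. It therefore diverges over the inert primes in some ideal class. Take sufficiently many large primes from that class, their number being a multiple of the class number. ∎

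**Lemma 2.4** (The Liouville function of the norm). The multiplicative function $x\mapsto\lambda(N_{K/\mathbb Q}x)$ on $\mathcal O$ is aperiodic.

*Proof.* Progressions with a large step are sparse, and boxes can be approximated from a finite family. So it suffices to prove that
$$\sum_{x\equiv b\ (\mathrm{mod}\ d)}\lambda(N_{K/\mathbb Q}x)\,\varphi(x/N)=o(N^D)$$
for fixed $b\in\mathcal O$, $d\in\mathbb N$ and $\varphi\in C_c((K\otimes\mathbb R)^\times)$.

Up to an arbitrarily small error we may bound the valuations of $x$ at the primes dividing $d$, and then we may fix them. The conditions at these primes say that $x$ lies in a compact open set $U\subseteq\prod_{\mathfrak q\mid d}K_{\mathfrak q}^\times$. On the idele group put
$$\Phi=\varphi\otimes\mathbf 1_U\otimes\bigotimes_{\mathfrak q\nmid d}\mathbf 1_{\mathcal O_{\mathfrak q}^\times},\qquad\Psi(y)=\sum_{x\in K^\times}\Phi(xy^{-1}).$$
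Group the terms of the sum by the part $\mathfrak a$ of $(x)$ coprime to $d$. The sum becomes
$$\pm\sum_{(\mathfrak a,d)=1}\lambda(N(\mathfrak a))\,\Psi(y_{\mathfrak a,N}),$$
where the idele $y_{\mathfrak a,N}$ generates $\mathfrak a$, equals $1$ at the primes dividing $d$, and equals $N$ at infinity.

The function $\Psi$ is continuous and compactly supported on the idele class group, and is invariant under local units away from $d$. That group is the product of a compact group and $\mathbb R_{>0}$. By the Stone–Weierstrass theorem, we may replace $\Psi(y_{\mathfrak a,N})$ by $\psi(\mathfrak a)W(N(\mathfrak a)/N^D)$, with $\psi$ a Hecke character and $W\in C_c(\mathbb R_{>0})$.

The series $\sum\lambda(N(\mathfrak a))\psi(\mathfrak a)N(\mathfrak a)^{-z}$ is $L(z,\psi)^{-1}$ times a series converging absolutely for $\Re z>1/2$. Hecke's prime ideal theorem for $\psi$, in its Möbius form, gives the result. ∎

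## 3. Ingredients from higher order Fourier analysis

The one deep input for Theorem 1.2 is the following result, due to Frantzikinakis and Host [FH] over $\mathbb Q$ and to Sun in general.

**Theorem 3.1** (Uniformity of aperiodic functions; [Su, Theorem 1.12]). If $\chi\colon\mathcal O\to\mathbb C$ is $1$-bounded, multiplicative and aperiodic, then $\|\chi\|_{U^s(N)}\to0$ as $N\to\infty$, for every $s\ge2$.

In [Su] this is stated on the box $\{1,\dots,N\}^D$, for any integral basis. Changing the signs of the basis vectors covers all orthants. The coordinate hyperplanes are negligible, so the triangle inequality gives the form above.

**Lemma 3.2** (Generalized von Neumann theorem for linear forms). Let $s\ge2$ and $1\le k\le s$. Let $\psi_0,\dots,\psi_k$ be linear forms on $K^m$ such that no $\psi_j$ with $j\ge1$ is proportional to $\psi_0$. For all $B,\tau>0$ there exist $\delta>0$ and $N_0$ with the following property.

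Let $N\ge N_0$, let $\mathcal C\subseteq[-BN,BN]^{Dm}$ be convex, and let $f_0,\dots,f_k$ be $1$-bounded. If $f_0$ is supported on $\{|x|\le N\}$ and $\|f_0\|_{U^s(N)}\le\delta$, then
$$\Bigl|\sum_{w\in\mathcal O^m\cap\mathcal C}\prod_{j=0}^kf_j(\psi_j(w))\Bigr|\le\tau N^{Dm}.$$

*Proof.* This is the standard argument (compare [GT1, Appendix C]). Constants here may depend on $B$ and the $\psi_j$. By repeating a form with the function $1$, we may assume $k=s$.

Choose a rational prime $p\asymp N$ so large that the sum can be read in $(\mathcal O/p)^m$ without wrap-around. Convolve $\mathbf 1_{\mathcal C}$ with the uniform measure on a cube of side $\tau'N$. By convexity this changes the sum by $O(\tau'N^{Dm})$. By Cauchy–Schwarz, the convolution has Fourier coefficients of total mass $O_{\tau'}(1)$. It is therefore enough to prove, for every character $\xi$ of $(\mathcal O/p)^m$, that
$$\Bigl|\mathbb E_{w\in(\mathcal O/p)^m}\,\xi(w)\prod_{j=0}^sf_j(\psi_j(w))\Bigr|\le\|f_0\|_{U^s(\mathcal O/p)}\ll\delta.$$

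For $1\le j\le s$ choose $u_j\in\mathcal O^m$ with $\psi_j(u_j)=0$ and $\psi_0(u_j)\ne0$. For large $p$, each $\psi_0(u_j)$ is invertible modulo $p$. Replace $w$ by $w+\sum_jx_ju_j$ and average over $x_j\in\mathcal O/p$. The factor $f_j$ does not depend on $x_j$, and $\xi$ splits into functions of one $x_j$ each. So $s$ applications of Cauchy–Schwarz remove everything except $f_0$ and give the stated bound. ∎

## 4. Neighbors of Hermitian lattices

In this section $H$ is a Hermitian form of rank $\rho\ge2$ with coefficients in $\mathcal O$. Put
$$\eta:=\frac1{4D^2m^3}.$$
Let $\mathfrak p$ be an inert prime. For a line $\mathfrak l$ in $(\mathcal O/\mathfrak P)^m$, let $\Lambda(\mathfrak l)\subseteq\mathcal O^m$ be its preimage. This submodule has index $q^{2(m-1)}$.

**Definition 4.1** (Good neighbors and rich lines). A *good neighbor* of $\mathfrak l$ is an $\mathcal O$-module $\Lambda\subseteq K^m$ such that:

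(a) $h(\Lambda,\Lambda)\subseteq\mathcal O$;

(b) $\mathfrak P\Lambda\subseteq\Lambda(\mathfrak l)\subseteq\Lambda$ and $[\Lambda:\Lambda(\mathfrak l)]=q^{2(m-1)}$;

(c) $\Lambda$ has no nonzero vector of length less than $q^{-\eta}$.

The line $\mathfrak l$ is *rich* for $H$ if it has at least $q/2$ good neighbors.

By (b), a good neighbor has the same covolume as $\mathcal O^m$. By (c) and Minkowski's second theorem,

$$\text{every good neighbor contains a $K$-basis of $K^m$ of vectors of length } O(q^{Dm\eta}). \tag{4.1}$$

**Proposition 4.2** (Many lines are rich). If $q$ is sufficiently large, the proportion of lines in $(\mathcal O/\mathfrak P)^m$ that are rich for $H$ is at least $1/(2q)$.

*Proof.* **Step 1: null lines.** Call the line spanned by $v$ *null* if $H(v)\equiv0$ and $h(\cdot,v)\not\equiv0$ modulo $\mathfrak P$.

For large $q$, the reduction of $H$ has rank $\rho$. It is thus equivalent to a sum of $\rho$ norms from $\mathbb F_{q^2}$ to $\mathbb F_q$, and has
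$$q^{2m-1}+(-1)^\rho(q-1)q^{2m-\rho-1}=q^{2m-1}+O(q^{2m-2})$$
zeros. Its radical has at most $q^{2m-4}$ elements. So there are $q^{2m-3}(1+O(1/q))$ null lines, out of $q^{2m-2}(1+O(q^{-2}))$ lines in all.

**Step 2: each null line has $q$ modules satisfying (a) and (b).** Fix a nonzero $\theta\in\mathcal O$ with $\bar\theta=-\theta$. For large $q$ we have $\theta\notin\mathfrak P$. Pick $\varpi\in\mathfrak p\setminus\mathfrak p^2$, and let $v\in\mathcal O^m$ lift a generator of the null line $\mathfrak l$. We have
$$H(v+\varpi x)=H(v)+\varpi\operatorname{Tr}_{K/F}h(x,v)+\varpi^2H(x).\tag{4.2}$$
The trace is surjective on residue fields, so we may choose the lift with $H(v)\in\mathfrak p^2$.

Choose $x_0\in\mathcal O^m$ with $h(x_0,v)\equiv1\pmod{\mathfrak P}$. For $t$ in a set of representatives of $\mathcal O_F/\mathfrak p$, define
$$v_t:=v+\varpi t\theta x_0,\qquad\Lambda_*:=\{x\in\mathcal O^m:h(x,v)\in\mathfrak P\},\qquad\Lambda_t:=\Lambda_*+\mathfrak P^{-1}v_t.$$
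Since $\theta$ has trace zero, (4.2) gives $H(v_t)\in\mathfrak p^2$. Also $h(\Lambda_*,v_t)\subseteq\mathfrak P$ and $\bar{\mathfrak P}=\mathfrak P$. This proves (a).

The module $\Lambda_*$ contains $\Lambda(\mathfrak l)$ and has index $q^2$ in $\mathcal O^m$. As $v_t\in\Lambda_*\setminus\mathfrak P\mathcal O^m$, we have
$$\Lambda_t\cap\mathcal O^m=\Lambda_*,\qquad\Lambda_t/\Lambda_*\cong\mathcal O/\mathfrak P.\tag{4.3}$$
Moreover $\mathfrak P\Lambda_t\subseteq\mathfrak P\mathcal O^m+\mathcal Ov_t=\Lambda(\mathfrak l)$. This proves (b).

To see that the $\Lambda_t$ are distinct, take $a\in\mathfrak P^{-1}\setminus\mathcal O$ and $t\ne t'$. The vector $a(v_t-v_{t'})=a\varpi(t-t')\theta x_0$ lies in $\mathcal O^m\setminus\Lambda_*$. By (4.3) it is not in $\Lambda_t$, so $\Lambda_t\ne\Lambda_{t'}$.

**Step 3: few pairs $(\mathfrak l,t)$ violate (c).** Suppose that $\xi\in\Lambda_t$ and $0<|\xi|<q^{-\eta}$. Then $\xi\in\mathfrak P^{-1}\mathcal O^m\setminus\mathcal O^m$. By (4.3),
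$$\Lambda(\mathfrak l)=\mathfrak P\xi+\mathfrak P\mathcal O^m,\qquad\Lambda_t=\Lambda_*+\mathcal O\xi.$$
So $\xi$ determines the pair $(\mathfrak l,t)$. By (a), $H(\xi)$ is an element of $\mathcal O$ of length $O(q^{-2\eta})$. Hence $H(\xi)=0$ for large $q$.

Diagonalize $H=\sum_ia_iy_i\bar y_i$, where $y_1,\dots,y_m$ are independent linear forms and $a_1\ne0$. Each $y_i(\xi)$ lies in $\mathfrak P^{-1}$ and has length $O(q^{-\eta})$. By Lemma 2.1(i), there are $O(q^{2-D\eta})$ possibilities for each of $y_2(\xi),\dots,y_m(\xi)$. These values determine the norm of $y_1(\xi)$, so Lemma 2.1(ii) leaves $O(q^\eta)$ possibilities for $y_1(\xi)$.

Since $D(m-1)\ge2$, the number of pairs violating (c) is
$$\ll q^{(m-1)(2-D\eta)+\eta}\le q^{2m-2-\eta}.$$
A null line that is not rich accounts for more than $q/2$ such pairs. So only $O(q^{2m-3-\eta})$ null lines fail to be rich. Together with Step 1, this finishes the proof. ∎

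## 5. A tiling with many linear forms and few Hermitian forms

From here until the end of Section 6, $\ell_j$ and $H_i$ are as in Theorem 1.3. The functions $\phi_i$ are arbitrary, so after scaling we may assume that every $H_i$ has coefficients in $\mathcal O$.

**Proposition 5.1** (The tiling). For every $0<\epsilon<1$ there is $C\ge1$ such that the following holds. For every $0<\kappa<1$, there exist an integer $I=R^{Dm}\ge1/\kappa$ and a set $S$ of at most $2I$ nonsingular $m\times m$ matrices over $\mathcal O$ with these properties.

(i) Every $g\in S$ satisfies $\|g\|\le CR$ and $\|g^{-1}\|\le C/R$.

(ii) The periodic function $\bigl|1-\sum_{g\in S}\mathbf 1_{g\mathcal O^m}\bigr|$ on $\mathcal O^m$ has mean at most $4\epsilon$.

(iii) For each $g\in S$, there are at most $C$ elements $g'\in S$ such that $\ell_j\circ g$ is proportional to $\ell_{j'}\circ g'$ for some $0\le j,j'\le n$.

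(iv) The set $\mathcal V:=\{(i,H_i\circ g):1\le i\le r,\ g\in S\}$ has at most $\kappa I$ elements.

It is essential that $C$ does not depend on $\kappa$.

*Proof.* Take $L\ge1$ with $2re^{-L/2}\le\epsilon$. Let $\mathcal P$ be given by Lemma 2.3, where $Q$ is large in terms of $\epsilon$ and $\kappa$. Write $\prod_{\mathfrak p\in\mathcal P}\mathfrak P=M\mathcal O$.

Let $\mathbb P$ be the set of tuples $\mathbf l=(\mathfrak l_{\mathfrak p})_{\mathfrak p\in\mathcal P}$, where $\mathfrak l_{\mathfrak p}$ is a line in $(\mathcal O/\mathfrak P)^m$. Put
$$\Lambda(\mathbf l):=\bigcap_{\mathfrak p\in\mathcal P}\Lambda(\mathfrak l_{\mathfrak p}),\qquad I:=\prod_{\mathfrak p\in\mathcal P}q_{\mathfrak p}^{2(m-1)}.$$
Then $\mathcal O^m/\Lambda(\mathbf l)\cong(\mathcal O/M)^{m-1}$. So $\Lambda(\mathbf l)$ has index $I$ and trivial Steinitz class, and is therefore free. Since $\sum q_{\mathfrak p}^{-2}$ converges, for large $Q$ we have
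$$1/\kappa\le I\le|\mathbb P|\le(1+\epsilon)I.$$

**Step 1: discarding bad tuples.** We remove three sets from $\mathbb P$, each of size at most $\epsilon I$.

First, remove $\mathbf l$ if $\Lambda(\mathbf l)$ contains a nonzero vector $\xi$ with $|\xi|<\epsilon'R$. Given $\xi$, let $\mathfrak e$ be the product of those $\mathfrak P\mid M$ for which $\xi\in\mathfrak P\mathcal O^m$. Then $\xi$ determines $\mathfrak l_{\mathfrak p}$ for all other $\mathfrak P\mid M$, so it lies in at most $2N(\mathfrak e)^{m-1}$ of the lattices $\Lambda(\mathbf l)$. By Lemma 2.1(i), the number of tuples removed is
$$\ll\sum_{\mathfrak e\mid M}(\epsilon'R)^{Dm}N(\mathfrak e)^{-1}=(\epsilon')^{Dm}I\prod_{\mathfrak p\in\mathcal P}(1+q_{\mathfrak p}^{-2})\ll(\epsilon')^{Dm}I.$$
This is at most $\epsilon I$ for some $\epsilon'=\epsilon'(\epsilon)$ independent of $\mathcal P$.

Second, remove $\mathbf l$ if some $\ell_j$ vanishes on some $\mathfrak l_{\mathfrak p}$. For large $Q$ this removes at most $(n+1)|\mathbb P|\sum_{\mathfrak p\in\mathcal P}q_{\mathfrak p}^{-2}\le\epsilon I$ tuples.

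Third, remove $\mathbf l$ if, for some $i$, none of the lines $\mathfrak l_{\mathfrak p}$ is rich for $H_i$. By Proposition 4.2, this removes at most $r|\mathbb P|e^{-L/2}\le\epsilon I$ tuples.

For each remaining $\mathbf l$, use Lemma 2.2 to choose $g$ with $\Lambda(\mathbf l)=g\mathcal O^m$. Let $S$ be the set of these matrices. Then (i) holds. The function $\sum_{\mathbf l\in\mathbb P}\mathbf 1_{\Lambda(\mathbf l)}$ is at least $1$ everywhere and has mean at most $1+\epsilon$. The removed terms have total mean at most $3\epsilon$. This proves (ii).

**Step 2: the linear forms.** Suppose that $\ell_j\circ g=c\,\ell_{j'}\circ g'$ with $c\in K^\times$, and let $\mathfrak P\mid M$. By the second removal, both forms are nonzero modulo $\mathfrak P$. So $c$ is a unit at $\mathfrak P$, and the two reduced forms have the same kernel. The reductions of $g$ and $g'$ have rank one, so they too have that kernel.

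Since $M\mathcal O^m\subseteq g\mathcal O^m$, we have
$$Mg^{-1}\mathcal O^m=\{x\in\mathcal O^m:gx\in M\mathcal O^m\}.$$
The right side depends only on the kernels of $g$ modulo the primes $\mathfrak P\mid M$. Hence $g^{-1}\mathcal O^m=(g')^{-1}\mathcal O^m$, and $g'g^{-1}$ is an integral matrix. By (i) its norm is $O_\epsilon(1)$. This proves (iii), after enlarging $C$.

**Step 3: the Hermitian forms.** Let $\mathcal L$ be the set of $\mathcal O$-modules $\Lambda'$ with $\mathcal O^m\subseteq\Lambda'\subseteq K^m$ and $\Lambda'/\mathcal O^m\cong(\mathcal O/M)^{m-1}$. Such a module corresponds to a choice of one hyperplane modulo each $\mathfrak P\mid M$. Thus $|\mathcal L|=|\mathbb P|\le2I$.

Fix $H=H_i$. For $T$ a power of $2$, let $\mathcal G_T$ be the set of forms $H\circ g$, $g\in S$, such that the tuple of $g$ contains a line rich for $H$ at a prime with $T\le q_{\mathfrak p}<2T$. By the third removal, every $H\circ g$ lies in some $\mathcal G_T$ with $T>Q/2$.

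**Claim.** $|\mathcal G_T|\ll_\epsilon IT^{-1/2}$.

Let $\mathcal L_T$ consist of those $\Lambda'\in\mathcal L$ that contain a $K$-basis of vectors of length at most $C_1T^{Dm\eta}/R$, where $C_1=C_1(\epsilon)$ is sufficiently large. We count in two ways the pairs $(G,\Lambda')\in\mathcal G_T\times\mathcal L_T$ such that the sesquilinear form of $G$ is $\mathcal O$-valued on $\Lambda'$.

Let $G=H\circ g\in\mathcal G_T$, with $g\mathcal O^m=\Lambda(\mathbf l)$, and let $\mathfrak l_{\mathfrak p}$ be a rich line as in the definition of $\mathcal G_T$. Let $\Lambda$ be a good neighbor of $\mathfrak l_{\mathfrak p}$. By (b), $\Lambda$ agrees with $\mathcal O^m$ locally at every prime other than $\mathfrak P$, and
$$\Lambda/\Lambda(\mathbf l)\cong(\mathcal O/M)^{m-1}.$$
So $g^{-1}\Lambda\in\mathcal L$. By (4.1) and (i), $g^{-1}\Lambda\in\mathcal L_T$. By (a), the sesquilinear form $h(gx,gy)$ is $\mathcal O$-valued on $g^{-1}\Lambda$. Hence each $G\in\mathcal G_T$ belongs to at least $T/2$ pairs.

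Conversely, fix $\Lambda'\in\mathcal L_T$ and one short basis $e_1,\dots,e_m$ in it. If $(H\circ g,\Lambda')$ is a pair, then the $m^2$ numbers $h(ge_\alpha,ge_\beta)$ lie in $\mathcal O$. By (i) they have length $O_\epsilon(T^{2Dm\eta})$. These numbers determine the form $H\circ g$. Hence $\Lambda'$ belongs to
$$O_\epsilon\bigl(T^{2D^2m^3\eta}\bigr)=O_\epsilon(T^{1/2})$$
pairs. Comparing the two counts proves the claim.

Summing over $i$ and $T$ gives $|\mathcal V|\ll_\epsilon IQ^{-1/2}$. This is at most $\kappa I$ when $Q$ is large, which proves (iv). ∎

## 6. Proof of Theorem 1.3

We may replace $f_0$ by its restriction to $\{|x|\le AN\}$. Splitting each $\phi_i$ into real and imaginary parts costs a factor $2^r$, so we may also assume that $\phi_i$ takes values in $[-1,1]$. It suffices to prove the bound $O(\epsilon N^{Dm})$.

Let $C=C(\epsilon)$ be given by Proposition 5.1. Let $\kappa$ be small in terms of $\epsilon$ and $C$, and let $S,I,R,\mathcal V$ be the resulting objects. They do not depend on $N$. Put
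$$t:=\lceil\kappa I\rceil\le2\kappa I,\qquad s:=2t(n+1),\qquad Z(v):=\mathbf 1_{\mathcal C}(v)\prod_{j=0}^nf_j(\ell_j(v)).$$

**Step 1: passing to the tiles.** By (ii), for large $N$ the sum in the theorem equals
$$\sum_{w\in W}\sum_{g\in S}Z(gw)\prod_{i=1}^r\phi_i(H_i(gw))+O(\epsilon N^{Dm}).\tag{6.1}$$
Here, by (i), we may take $W:=\{w\in\mathcal O^m:|w|\le CN/R\}$. Note that $|W|\ll_CN^{Dm}/I$.

By (iii) and greedy coloring, we can partition $S$ into at most $C+1$ classes, so that no two distinct elements of a class are related as in (iii). Fix a class $S'$. Using also the hypothesis on $\ell_0$, we obtain for $g,g'\in S'$:

$$\ell_0\circ g\ \text{ is proportional to }\ \ell_j\circ g'\ \text{ only if }\ j=0\ \text{ and }\ g'=g.\tag{6.2}$$

**Step 2: reduction to finitely many sign patterns.** For $\sigma\in\{\pm1\}^{\mathcal V}$, define
$$Y_\sigma(w):=\sum_{g\in S'}Z(gw)\prod_{i=1}^r\sigma(i,H_i\circ g).$$
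Fix $w$. The part of the inner sum in (6.1) coming from $S'$ is an affine function of each of the numbers $\phi_i(G(w))\in[-1,1]$, where $(i,G)\in\mathcal V$. The modulus of such a function is maximal at a vertex of the cube. Therefore
$$\Bigl|\sum_{g\in S'}Z(gw)\prod_{i=1}^r\phi_i(H_i(gw))\Bigr|\le\max_\sigma|Y_\sigma(w)|.\tag{6.3}$$
By (iv), there are at most $2^t$ patterns $\sigma$.

**Step 3: a moment bound for each pattern.** Expand $\mathbb E_{w\in W}|Y_\sigma(w)|^{2t}$ as a sum over $(g_1,\dots,g_{2t})\in(S')^{2t}$. Up to sign, each term is
$$\mathbb E_{w\in W}\prod_{a=1}^tZ(g_aw)\prod_{a=t+1}^{2t}\overline{Z(g_aw)}.\tag{6.4}$$

Suppose that some $g$ occurs exactly once in the tuple. Then (6.4) is a normalized correlation along $s$ linear forms, over the convex set $\bigcap_ag_a^{-1}\mathcal C$. By (6.2), the form $\ell_0\circ g$ is not proportional to any of the other $s-1$ forms, and it carries the function $f_0$ or $\bar f_0$. By Lemma 3.2, if $\delta$ is small enough and $N$ is large enough, all these finitely many terms together contribute at most $1$.

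Every other tuple has at most $t$ distinct entries. Since $|S'|\le2I$ and $t\le2I$, the number of such tuples is at most
$$\binom{2I}{t}t^{2t}\le(2eIt)^t.$$
Each contributes at most $1$. Hence, for every $\sigma$,
$$\mathbb E_{w\in W}|Y_\sigma(w)|^{2t}\le2(2eIt)^t.\tag{6.5}$$

**Step 4: finishing the proof.** By Hölder's inequality and (6.5),
$$\mathbb E_{w\in W}\max_\sigma|Y_\sigma(w)|\le\Bigl(\sum_\sigma\mathbb E_{w\in W}|Y_\sigma(w)|^{2t}\Bigr)^{1/2t}\le(8eIt)^{1/2}\ll\sqrt\kappa\,I.$$
Insert this into (6.3), multiply by $|W|$, and sum over the classes. The main term of (6.1) is then $O_C(\sqrt\kappa\,N^{Dm})$. Since $C$ does not depend on $\kappa$, this is at most $\epsilon N^{Dm}$ when $\kappa$ is small enough. ∎

## 7. Consequences of Theorem 1.3

Call a $1$-bounded function $f\colon\mathcal O\to\mathbb C$ *uniform* if $\|f\|_{U^s(N)}\to0$ for every $s\ge2$.

*Proof of Theorem 1.2.* By Theorem 3.1, $\chi$ is uniform. We prove the statement for every uniform $\chi$.

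The zero form contributes only a constant factor. A form of rank one can be written as $c\,\ell'\bar\ell'$, with $c\in F^\times$ and $\ell'$ a linear form. By hypothesis, $\ell'$ is not proportional to $\ell$. The corresponding factor is therefore a $1$-bounded function of a linear form that is not proportional to $\ell$. Now apply Theorem 1.3 with $\ell_0=\ell$ and $f_0=\chi$. ∎

*Proof of Theorem 1.5.* Write $\lambda(P_0(v))=f(\ell(v))$, where $f=\lambda\circ N_{K/\mathbb Q}$ or $f=\lambda\circ\operatorname{Tr}_{K/\mathbb Q}$.

In the first case, $f$ is uniform by Lemma 2.4 and Theorem 3.1. In the second case, $\|f\|_{U^s(N)}^{2^s}$ is a normalized correlation of $\lambda$ over a convex body, along the pairwise non-proportional integer linear forms $\operatorname{Tr}_{K/\mathbb Q}(x+\omega\cdot\mathbf y)$. Every such correlation tends to zero, by [GT1, Proposition 9.1] together with [GT2, GTZ]. So $f$ is uniform in both cases.

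For $i\ge1$, we have $\lambda(P_i(v))=\phi_i(H_i(v))$ for some $1$-bounded $\phi_i$. Since $\lambda$ is completely multiplicative,
$$\lambda\bigl(P_0(v)\cdots P_r(v)\bigr)=f(\ell(v))\prod_{i=1}^r\phi_i(H_i(v)).$$
The result follows from the preceding proof. ∎

*Proof of Corollary 1.6.* Only $o(N^{Dm})$ points lie in the kernel of some $\ell_j$. For the other points, the indicator of a sign pattern $(e_1,\dots,e_n)$ equals
$$2^{-n}\prod_{j=1}^n\bigl(1+e_j\lambda(N_{K/\mathbb Q}\ell_j(v))\bigr).$$
Expand the product and sum over $v\in E$. The constant term gives $2^{-n}|E|$. Every other term contains the uniform function $\lambda\circ N_{K/\mathbb Q}$, evaluated at a form that is not proportional to any of the others. By Theorem 1.3 with $\phi_i=\mathbf 1_{B_i}$, each such term is $o(N^{Dm})$, uniformly in the $B_i$. ∎
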